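# The Complexity of Approximating Reset Words in Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the length of a shortest reset word of an $n$-state automaton can be approximated in polynomial time. The best previous lower bound excludes the factor $n^{1-\varepsilon}$ unless P = NP. We exclude the factor $n/(g(n)\log n)$, for every computable, nondecreasing and unbounded $g$, unless FPT = W[SAT]. The same reduction shows, without the PCP theorem, that it is NP-hard to distinguish length at most $n$ from length above $n^{2-\varepsilon}$. Both results hold for binary automata with a sink. For a class of inputs that contains our hard instances, we give a matching randomised algorithm with factor $\varepsilon n/\log n$. Finally, computing a shortest reset word is $\mathrm{FP}^{\mathrm{NP}}$-hard if and only if $\mathrm{P}^{\mathrm{NP}}=\mathrm{P}^{\mathrm{NP}[\log]}$.

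## 1 Introduction

A *reset word* of a deterministic finite automaton sends all states to one common state, and an automaton with such a word is *synchronising*. According to the Černý Conjecture, $(n-1)^2$ letters always suffice to reset a synchronising automaton with $n$ states. The known general upper bounds are cubic; see Szykuła [23] for a recent survey.

Eppstein [11] proved that deciding the existence of a reset word of a given length is NP-complete. Olschewski and Ummels [19] classified the exact problems: verifying the minimum length is DP-complete, and computing it is $\mathrm{FP}^{\mathrm{NP}[\log]}$-complete. Hardness persists under approximation within constant factors [4] and within logarithmic factors [5, 14]. The strongest result of this kind is due to Gawrychowski and Straszak [13], who used probabilistically checkable proofs to show that the factor $n^{1-\varepsilon}$ is NP-hard to achieve. In the other direction, Gerbush and Heeringa [14] achieve the factor $\lceil (n-1)/(k-1)\rceil$ for every fixed $k\ge2$.

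These results leave a gap of $n^{\varepsilon}$. We narrow it to a logarithm: unless FPT = W[SAT], no polynomial-time algorithm improves on $n/\log n$ by a computable factor that grows to infinity. The hypothesis follows from the usual assumption FPT ≠ W[1]. Our reduction is deterministic and needs no probabilistically checkable proofs. It also strengthens the theorem of [13] under the original assumption P ≠ NP, since it separates linear from almost quadratic length.

The factor $n/\log n$ is the true threshold for instances of the type we use. In our automata, as in the three-letter automata of [13], the states that remain after a short initial word can meet only in the sink. We show that all such inputs admit a randomised approximation within $\varepsilon n/\log n$. For unrestricted automata we do not obtain a matching algorithm.

Lastly, we address the question left open in [19] of whether computing a shortest reset word is $\mathrm{FP}^{\mathrm{NP}}$-hard. A positive answer turns out to be equivalent to a collapse of complexity classes.

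## 2 Preliminaries

Let $\mathcal A=\langle Q,\Sigma,\delta\rangle$ be a deterministic finite automaton (DFA) with $n$ states. We write $q\cdot w$ for the state reached from $q$ by the word $w$, and extend this notation to sets and tuples. If $\mathcal A$ is synchronising, $\operatorname{rt}(\mathcal A)$ is the length of a shortest reset word. An algorithm *approximates within $r(n)$* if it returns a number between $\operatorname{rt}(\mathcal A)$ and $r(n)\operatorname{rt}(\mathcal A)$. Logarithms are binary.

A *sink* is a state $z$ fixed by every letter. An automaton with a sink is synchronising precisely if every state can reach $z$. In that case, sending the states to $z$ one at a time shows that $\operatorname{rt}(\mathcal A)\le n^2$.

We reduce from the following problem.

> **WEIGHTED-SAT:** Given a Boolean formula $\varphi$ in $N\le|\varphi|$ variables and an integer $1\le k\le N$, decide whether $\varphi$ has a satisfying assignment with exactly $k$ ones.

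This problem is NP-complete. With parameter $k$, it is complete for W[SAT], a class that contains W[1] (see [12]). Thus FPT = W[SAT] means that it can be solved in time $f(k)|\varphi|^{O(1)}$ for some computable $f$.

We use two classical results.

**Fact A** (Spira [21], Barrington [3]). *From a Boolean formula $\psi$ one can compute in polynomial time a program of $B\ge1$ instructions with the following property. Each instruction reads one variable and, depending on its value, applies one of two permutations to a register with five values. Started from a fixed value, the register ends in an accepting value if and only if the assignment satisfies $\psi$.*

**Fact B** (Weil; see [17, Theorem 5.41]). *Let $\chi$ be the Legendre symbol modulo an odd prime $p$. If $f\in\mathbb F_p[X]$ is monic and not a square, then $\bigl|\sum_{x\in\mathbb F_p}\chi(f(x))\bigr|\le\deg(f)\sqrt p$.*

## 3 Decision Problems

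Any approximation within $r(n)\ge1$ solves the following promise problem.

> **GAP-RESET-WORD($r$):** Given a synchronising DFA $\mathcal A$ over $\{0,1\}$ with a sink and $n$ states, distinguish $\operatorname{rt}(\mathcal A)\le n$ from $\operatorname{rt}(\mathcal A)>r(n)\,n$.

All our inapproximability results come from one reduction.

**Theorem 1.** *Given an instance $(\varphi,k)$ of WEIGHTED-SAT and an integer $n_0$, one can construct, in time polynomial in $|\varphi|$ and $n_0$, a synchronising DFA $\mathcal A$ over $\{0,1\}$ with a sink and $n\ge n_0$ states such that:*

1. *If $(\varphi,k)$ is a positive instance, then $\operatorname{rt}(\mathcal A)\le n$.*
2. *If $(\varphi,k)$ is a negative instance, then $\operatorname{rt}(\mathcal A)\ge n^2/(10^8k^9\log n)$.*

As in [13], a state travels around a cycle and leaves for the sink only after passing a test. Here there is a single cycle, and the test uses only $O(k^3)$ memory values. With so little memory, it can evaluate $\varphi$ on a periodic word, but it cannot verify periodicity by itself. We show that $O(k^3\log n)$ overlapping runs of the test verify periodicity together, whatever their starting points.

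*Proof.* Let $\psi$ be the disjunction of the $N$ formulae obtained from $\varphi$ by shifting the variables cyclically. Then $\psi$ is invariant under rotation, and $(\psi,k)$ is a positive instance if and only if $(\varphi,k)$ is. Compute a program with $B$ instructions for $\psi$ by Fact A, and set
$$R=BN,\qquad Z=64N^2R.$$
Let $L$ be the least multiple of $4R$ with $L\ge\max\{Z^{10},n_0\}$. Choose a prime $p$ with $L\le p\le 2L$, and let $\chi$ be the Legendre symbol modulo $p$.

**The test.** Divide a binary word $y=y_0\ldots y_{L-1}$ into consecutive *frames* of $N$ letters, and group these into consecutive *rounds* of $B$ frames. We say that $y$ *passes* if the following conditions hold.

- **(T1)** Every frame contains exactly $k$ ones.
- **(T2)** Every frame $\Phi$ except the last satisfies $\sum_{i\in\Phi}\chi(i)(y_i-y_{i+N})=0$.
- **(T3)** In every round, the program accepts when its $j$th instruction reads its variable from the $j$th frame of that round.

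We call $y$ *accepted* if it passes or equals $10^{L-1}$.

A procedure that reads $y$ from left to right, and is told its current position, can decide acceptance by storing:

- the number of ones in the current frame, in $[0,k]$;
- the partial sum in (T2) for the current frame, in $[-k,k]$;
- the partial sum in (T2) for the preceding frame, in $[-2k,2k]$;
- the register of the program.

When a condition fails or a number leaves its range, these data are replaced for good by a symbol $\bot$. One further bit records whether the letters read so far form a prefix of $10^{L-1}$. The set $M$ of memory values therefore satisfies $2\le|M|\le302k^3$. Let $m_0$ be the initial value, and let $m_\bot$ consist of $\bot$ with the further bit cleared. No word leads from $m_\bot$ to acceptance.

**The automaton.** The states of $\mathcal A$ are a sink $z$ and the pairs $(i,m)$ with $0\le i<L$ and $m\in M$. For $i<L-1$, a letter takes $(i,m)$ to $(i+1,m')$, where $m'$ is the updated memory value. From $(L-1,m)$, a letter leads to $z$ if the procedure accepts, and to $(0,m_0)$ otherwise. We have
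$$2L\le n\le303k^3L,$$
and the construction takes polynomial time. Every state reaches $z$ or $(0,m_0)$, and $10^{L-1}$ takes $(0,m_0)$ to $z$. Hence $\mathcal A$ is synchronising.

**Positive instances.** Let $x\in\{0,1\}^N$ satisfy $\varphi$ and have $k$ ones, and consider $w=x^{2L/N}$. Each factor of $w$ of length $L$ is a power of a rotation of $x$, so it passes. Within the first $L$ letters of $w$, every state reaches $z$ or $(0,m_0)$. In the latter case, the next $L$ letters take it to $z$. Thus $\operatorname{rt}(\mathcal A)\le2L\le n$.

**Negative instances.** Put $\kappa=8k$, let $t$ be the least integer with $\kappa^t\ge Z$, and put $K=\kappa^3t$. Since $\kappa^2\le Z$, we have
$$\kappa^{2t}\le\kappa^2Z^2\le Z^3,\qquad t\le\log Z\le Z/4.\tag{1}$$
We first need a moment estimate in the style of Davenport and Erdős [9].

**Claim 1.** *Let $J\subseteq\mathbb F_p$ have at most $K$ elements, and let $d\in\mathbb F_p\setminus\{0\}$. Define*
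$$C_{J,d}(\tau)=\sum_{\sigma\in J}\chi(\tau-\sigma)\,\chi(\tau+d-\sigma).$$
*Then at most $2p/Z$ elements $\tau\in\mathbb F_p$ satisfy $|C_{J,d}(\tau)|\ge K/\kappa$.*

To see this, expand $\sum_\tau C_{J,d}(\tau)^{2t}$. A tuple $(\sigma_1,\ldots,\sigma_{2t})\in J^{2t}$ contributes $\sum_\tau\chi(f(\tau))$, where
$$f(X)=\prod_{j=1}^{2t}(X-\sigma_j)(X+d-\sigma_j).$$
Let $O$ be the set of values that occur an odd number of times in the tuple. If $f$ is a square, then $O=O-d$. As $d\neq0$ and $|O|\le 2t<p$, this forces $O=\emptyset$. The entries of such a tuple can be matched in equal pairs, so there are at most $(2t-1)!!\,K^t\le(tK)^t$ such tuples. Applying Fact B to all other tuples gives
$$\sum_\tau C_{J,d}(\tau)^{2t}\le(tK)^tp+4tK^{2t}\sqrt p.$$
By (1) and $\sqrt p\ge Z^5$, the fraction of $\tau$ with $|C_{J,d}(\tau)|\ge K/\kappa$ is at most
$$\Bigl(\frac{t\kappa^2}{K}\Bigr)^t+\frac{4t\kappa^{2t}}{\sqrt p}\le\frac1Z+\frac1Z.$$
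This proves Claim 1.

**Claim 2.** *Let $(\varphi,k)$ be a negative instance, and let $w=w_0w_1\ldots$ be a binary word. Among any $L/2$ consecutive indices, fewer than $K$ are starting points of passing factors of $w$.*

Suppose that passing factors start at $\sigma_1<\dots<\sigma_K$, where $\sigma_K-\sigma_1<L/2$. Consider the interval
$$I=[\sigma_K+R,\ \sigma_K+R+L/4).$$
It consists of $L/(4R)$ rounds of the factor at $\sigma_K$. For $\tau\in I$ and every $j$, we have $0\le\tau-\sigma_j<R+3L/4\le L-N$. So in each of the $K$ factors, $\tau$ belongs to a frame other than the last.

For $0<|d|<N$, let $J(\tau,d)$ be the set of those $\sigma_j$ for which $\tau$ and $\tau+d$ belong to the same frame of the factor at $\sigma_j$. This set depends only on $d$ and on $\tau\bmod N$. Call $\tau\in I$ *bad* if
$$|C_{J(\tau,d),d}(\tau)|\ge K/\kappa$$
for some such $d$. The $\sigma_j$ are distinct modulo $p$, as are the elements of $I$. Apply Claim 1 to each of the fewer than $2N^2$ pairs $(\tau\bmod N,d)$. The number of bad indices is then at most
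$$2N^2\cdot\frac{2p}{Z}\le\frac{L}{8R}.$$
Consequently, some round in $I$ contains no bad index.

Fix an index $\tau$ in this round, and write $e_i=w_i-w_{i+N}$. We show that $e_\tau=0$ by the coherence argument familiar from sparse recovery [10]. For each $j$, take equation (T2) for the frame containing $\tau$ in the factor at $\sigma_j$, and multiply it by $\chi(\tau-\sigma_j)$. The sum of these equations is
$$e_\tau\sum_{j=1}^K\chi(\tau-\sigma_j)^2+\sum_{0<|d|<N}e_{\tau+d}\,C_{J(\tau,d),d}(\tau)=0.\tag{2}$$
The coefficient of $e_\tau$ is at least $K-1$. Each of the intervals $(\tau-N,\tau+N)$ and $(\tau,\tau+2N)$ is covered by three frames of the factor at $\sigma_K$. By (T1), at most $6k$ of the numbers $e_{\tau+d}$ are therefore nonzero. If $e_\tau\ne0$, equation (2) yields
$$K-1\le6k\cdot K/\kappa=3K/4,$$
which is false because $K\ge512$.

Hence $w_\tau=w_{\tau+N}$ throughout the round, and all its frames spell the same assignment. This assignment has $k$ ones by (T1) and satisfies $\psi$ by (T3). This contradiction proves Claim 2.

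Now let $w$ be a reset word in the negative case. The state $(i,m_\bot)$ can reach $z$ only by reading an accepted factor that starts at an index congruent to $-i$ modulo $L$. So $w$ has at least $L$ accepted factors with distinct starting points.

Two occurrences of $10^{L-1}$ start at least $L$ positions apart. Together with Claim 2, this shows that any $L/2$ consecutive indices contain at most $K$ starting points of accepted factors. All starting points lie in $[0,|w|-L]$, which can be covered by at most $2|w|/L$ such intervals. Using $t\le\log n$, we conclude that
$$|w|\ge\frac{L^2}{2K}\ge\frac{n^2}{(303k^3)^2\cdot1024k^3\log n}\ge\frac{n^2}{10^8k^9\log n}.\qquad\square$$

Different choices of $n_0$ give lower bounds under different hypotheses.

**Theorem 2.** *Let $0<\varepsilon<1$, and let $g\colon\mathbb N\to\mathbb N_{>0}$ be computable, nondecreasing and unbounded.*

1. *GAP-RESET-WORD($n^{1-\varepsilon}$) is NP-hard.*
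2. *If GAP-RESET-WORD($n/\log^{1+\varepsilon}n$) is solvable in polynomial time, then satisfiability of formulae with $v$ variables and size $s$ is decidable in time $2^{O(v^{1-\gamma})}s^{O(1)}$, where $\gamma=\varepsilon/(10+\varepsilon)$.*
3. *If GAP-RESET-WORD($n/(g(n)\log n)$) is solvable in polynomial time, then* FPT = W[SAT].

*Proof.* By Theorem 1, it suffices in each case to ensure that $r(n)<n/(10^8k^9\log n)$.

For 1., take $n_0=|\varphi|^c$ with a sufficiently large constant $c$, and use $k\le|\varphi|$.

For 2., let $d=\lceil v^{1-\gamma}\rceil$, and split the variables into $k\le2v^\gamma$ groups of at most $d$ variables. Introduce one new variable for each assignment to each group. Replace each old variable by the disjunction of the new variables that make it true, and require at least one true new variable in each group. The resulting formula has size $(2^ds)^{O(1)}$. It has a satisfying assignment with $k$ ones if and only if the original formula is satisfiable. With $n_0=2^d$, we obtain $\log^\varepsilon n\ge v^{10\gamma}>10^8k^9$ for all large $v$.

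For 3., compute from $k$ an integer $n_0$ with $g(n_0)>10^8k^9$. The resulting algorithm for WEIGHTED-SAT runs in time $f(k)|\varphi|^{O(1)}$ for a computable $f$. $\square$

**Remark.** The conclusion of 2. would contradict the satisfiability hypothesis of Stearns and Hunt [22]. We deliberately avoid the Exponential Time Hypothesis, whose refutation has recently been announced [20]; see also [18]. Since the reduction is deterministic, randomised algorithms for the gap problems would yield the randomised versions of these conclusions.

## 4 Search Problems

We now turn to finding reset words. Let $\mathcal A$ have a sink $z$. A set $S\subseteq Q$ is *collision-free* if no word maps two distinct states of $S$ to the same state other than $z$. Subsets and images of collision-free sets are collision-free.

For example, $Q$ is collision-free if each letter is injective on the states that it does not send to $z$. For the automaton of Theorem 1, the set $Q\cdot0^L$ is collision-free. Indeed, after $L$ letters every state that has not reached the sink has passed through $(0,m_0)$. So only one state remains at each position of the cycle, and distinct positions stay distinct. Note also that $L\le\operatorname{rt}(\mathcal A)$.

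**Theorem 3.** *For every $\varepsilon>0$ there is a randomised polynomial-time algorithm for the following task. The input is a synchronising DFA $\mathcal A$ with a sink and $n\ge2$ states, over any alphabet, together with a word $u$ such that $Q\cdot u$ is collision-free. With probability at least $2/3$, the output is a reset word of length at most*
$$|u|+\max\{1,\varepsilon n/\log n\}\cdot\operatorname{rt}(\mathcal A).$$

The algorithm removes about $\log n$ states at a time. A search through all $K$-tuples of states, as in [14], would take time $n^K$. Instead, we compute rules that steer *most* $K$-tuples into the sink. We use policy search by dynamic programming [1], and obtain each rule by a boosting argument of the kind found in [15, 24].

Define a distribution $\nu$ on $Q$ by $\nu(z)=1/2$ and $\nu(q)=1/(2n-2)$ for $q\ne z$. Inner products and norms of functions on $Q^i$ refer to the product distribution $\nu^i$. A *product function* on $Q^K$ has the form $f_1(x_1)\cdots f_K(x_K)$.

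Our first lemma adapts the method for learning matrix product states due to Cramer et al. [8] and Bakshi et al. [2].

**Lemma 4.** *Given an oracle for $\rho\colon Q^K\to[-1,1]$ and numbers $\eta,\beta\in(0,1)$, a randomised algorithm can do one of the following, with error probability at most $\beta$:*

1. *report that $|\langle f,\rho\rangle|\le\eta\|f\|$ for every product function $f$;*
2. *return a function $h$ with $\|\rho-h\|^2\le\|\rho\|^2-\eta^2/32$.*

*The running time is polynomial in $n$, $K$, $1/\eta$ and $1/\beta$. The function $h$ can be evaluated within the same time bound without the oracle.*

*Proof.* Let $H$ be the space of real functions on $Q$, and put $\theta=\eta^2/(12K^2)$. Starting with $V_0=\mathbb R$, we construct orthonormal bases of spaces
$$V_i\subseteq W_i:=V_{i-1}\otimes H\qquad(1\le i\le K)$$
with $\dim V_i\le1/\theta$.

For $y\in Q^{K-i}$, write $\rho_y=\rho(\cdot,y)$. Consider the bilinear form on $W_i$ given by
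$$G(a,b)=\mathbb E_y\bigl[\langle a,\rho_y\rangle\langle b,\rho_y\rangle\bigr].$$
It is positive semidefinite, and its trace is at most $\|\rho\|^2\le1$.

For basis functions $a,b$, the entry $G(a,b)$ is the mean of $a(x)\rho(x,y)\,b(x')\rho(x',y)$ over independent $x,x',y$. This random variable has second moment at most $1$. With $T$ samples per entry, we get a symmetric estimate $\widetilde G$ whose expected squared Frobenius error is at most $(n/\theta)^2/T$. By Markov's inequality, polynomially many samples give an error of at most $\theta$ in operator norm, except with probability $\beta/(K+1)$.

Let $V_i$ be spanned by the eigenvectors of $\widetilde G$ with eigenvalue at least $2\theta$. Then $G(a,a)\ge\theta\|a\|^2$ on $V_i$, so $\dim V_i\le1/\theta$. On the orthogonal complement of $V_i$ in $W_i$, we have $G(a,a)\le3\theta\|a\|^2$.

Let $P_i$ be the orthogonal projection onto $V_i\otimes H^{\otimes(K-i)}$. Write a product function of norm $1$ as $f=f'\otimes f''$, where $f'$ involves the first $i$ coordinates and both factors have norm $1$. Let $a$ be the projection of $f'$ onto the orthogonal complement of $V_i$ in $W_i$. By the Cauchy–Schwarz inequality,
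$$|\langle f,(P_{i-1}-P_i)\rho\rangle|=\bigl|\mathbb E_y[f''(y)\langle a,\rho_y\rangle]\bigr|\le\sqrt{G(a,a)}\le\frac{\eta}{2K}.$$
Summing over $i$ gives $|\langle f,\rho-P_K\rho\rangle|\le\eta/2$.

Finally, estimate the coefficients of $P_K\rho$ by sampling. Except with probability $\beta/(K+1)$, this gives $h\in V_K$ with $\|h-P_K\rho\|\le\eta/8$. If $\|h\|\le3\eta/8$, then $\|P_K\rho\|\le\eta/2$, and 1. holds. Otherwise $\|P_K\rho\|\ge\eta/4$, and
$$\|\rho-h\|^2=\|\rho\|^2-\|P_K\rho\|^2+\|P_K\rho-h\|^2\le\|\rho\|^2-\eta^2/32.$$

To evaluate $h$ at a point, evaluate the bases of $V_1,\ldots,V_K$ in turn, each from the preceding one. Functions of norm $1$ are bounded by $(2n)^{K/2}$, so polynomially many bits of precision make all rounding errors negligible. $\square$

**Lemma 5.** *Let $\mathcal A$ be synchronising with sink $z$, let $K\ge1$, and let $S\subseteq Q\setminus\{z\}$ be collision-free with $s=|S|\ge2K^2$. With probability at least $1/2$, one can find a word of length at most $\operatorname{rt}(\mathcal A)$ that sends at least $K$ states of $S$ to $z$. The running time is polynomial in $n$, $|\Sigma|$ and $D=(2n/s)^K$.*

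*Proof.* We run the following procedure for each $\ell\le n^2$ and keep the shortest resulting word that sends at least $K$ states of $S$ to $z$. It suffices to analyse the run with $\ell=\operatorname{rt}(\mathcal A)$. Put $\eta=1/(16\ell|\Sigma|D)$.

We construct rules $\pi_\ell,\ldots,\pi_1\colon Q^K\to\Sigma$, in this order. Let $U_\ell$ be the indicator function of $(z,\ldots,z)$, and define
$$U_{t-1}(x)=U_t(x\cdot\pi_t(x)).$$
Thus $U_t(x)=1$ precisely if the rules $\pi_{t+1},\ldots,\pi_\ell$ steer every coordinate of $x$ into the sink.

**Constructing $\pi_t$.** For each letter $a$, put $F_a(x)=U_t(x\cdot a)$. We maintain an estimate $E_a\colon Q^K\to[0,1]$ of $F_a$, initially zero. Let $\pi(x)$ be the first letter $b$ that maximises $E_b(x)$, and let $I_b$ be the indicator function of $\pi(x)=b$.

Apply Lemma 4 to $\rho=I_b(F_a-E_a)$ for each pair of letters $a,b$. As soon as a call returns a function $h$, replace $E_a$ by $E_a+I_bh$, truncated to $[0,1]$, and start again with the new $\pi$. When no call returns a function, set $\pi_t=\pi$.

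Before truncation, an update satisfies
$$\|F_a-E_a-I_bh\|^2=\|F_a-E_a\|^2-\|\rho\|^2+\|I_b(\rho-h)\|^2.$$
Truncation cannot increase the error. Hence each update reduces $\sum_a\|F_a-E_a\|^2$ by at least $\eta^2/32$. Unless a call errs, there are at most $32|\Sigma|/\eta^2$ updates, and we abort if this number is exceeded. We choose $\beta$ so that, with probability at least $7/8$, no call errs for any $t$.

The value $\pi_t(x)$ is computed by replaying the list of updates at $x$, which needs no other rule. The value $U_t(x)$ is computed by applying the later rules once each. The whole construction therefore takes the claimed time.

**Correctness.** Assume that no call errs. For every nonnegative product function $f$ and every letter $a$, the final estimates satisfy
$$\begin{aligned}\langle f,F_a\rangle&\le\sum_b\langle f,I_bE_a\rangle+|\Sigma|\eta\|f\|\\&\le\sum_b\langle f,I_bE_b\rangle+|\Sigma|\eta\|f\|\\&\le\sum_b\langle f,I_bF_b\rangle+2|\Sigma|\eta\|f\|\\&=\langle f,U_{t-1}\rangle+2|\Sigma|\eta\|f\|.\end{aligned}\tag{3}$$

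Let $w_1\ldots w_\ell$ be a shortest reset word, and let $\mu_t$ be the distribution of $q\cdot w_1\ldots w_t$ for a uniformly random $q\in S$. Since $S$ is collision-free, $\mu_t$ gives mass at most $1/s$ to each state other than $z$. Thus $\mu_t/\nu\le2n/s$ everywhere. The density $f_t$ of $\mu_t^K$ with respect to $\nu^K$ is therefore a nonnegative product function with $\|f_t\|\le D$. By (3),
$$\langle f_t,U_t\rangle=\langle f_{t-1},F_{w_t}\rangle\le\langle f_{t-1},U_{t-1}\rangle+\frac1{8\ell}.$$
As $\langle f_\ell,U_\ell\rangle=1$, it follows that $\langle f_0,U_0\rangle\ge7/8$.

Draw $x\in S^K$ uniformly, and output the word that the rules produce from $x$. It sends all coordinates of $x$ to $z$ with probability at least $7/8$. Two coordinates of $x$ coincide with probability at most $K^2/(2s)\le1/4$. Including errors in Lemma 4, the failure probability is at most $1/2$. $\square$

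*Proof of Theorem 3.* Put $C=\lceil4/\varepsilon\rceil$. If $n$ is below a suitable constant, find a shortest reset word by searching the power-set automaton. Otherwise, run Algorithm 1.

> **Algorithm 1.** Computing a short reset word
>
> 1. Set $w:=u$ and $S:=(Q\cdot u)\setminus\{z\}$.
> 2. While $|S|>\sqrt n$, obtain a word $v$ from Lemma 5 with $K=\lceil C\log n/\log(2n/|S|)\rceil$. Set $w:=wv$ and $S:=(S\cdot v)\setminus\{z\}$.
> 3. While $S\ne\emptyset$, take a shortest word $v$ that sends some state of $S$ to $z$, and update $w$ and $S$ in the same way.
> 4. Return $w$.

In step 2, we have $2K^2\le\sqrt n$ for large $n$, and $(2n/|S|)^K\le2n^{C+1}$. So Lemma 5 applies and takes polynomial time. We repeat each call $O(\log n)$ times and keep the shortest result. Then, with probability at least $2/3$, every call succeeds and every appended word has length at most $\operatorname{rt}(\mathcal A)$.

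While $n/2^{i+1}<|S|\le n/2^i$, each iteration of step 2 removes at least $C\log n/(i+2)$ states. For large $n$, the number of appended words is therefore at most
$$\sqrt n+\sum_{0\le i\le\log n}\Bigl(1+\frac{(i+2)\,n}{2^{i+1}C\log n}\Bigr)\le\sqrt n+\log n+1+\frac{3n}{C\log n}\le\frac{\varepsilon n}{\log n}.\qquad\square$$

Combining Theorems 2 and 3 with the observation about $0^L$ determines the threshold for these inputs.

**Corollary 6.** *Consider inputs $(\mathcal A,u)$ as in Theorem 3 with $|u|\le\operatorname{rt}(\mathcal A)$. For every $\varepsilon>0$, randomised polynomial time suffices to approximate $\operatorname{rt}(\mathcal A)$ within $\max\{1,\varepsilon n/\log n\}$. For no $g$ as in Theorem 2 does it suffice for the factor $n/(g(n)\log n)$, even over a binary alphabet, unless WEIGHTED-SAT has a randomised fixed-parameter algorithm.*

We finish with the problem of computing a shortest reset word exactly. As in Krentel's work [16], hardness refers to total functions. The problem is $\mathrm{FP}^{\mathrm{NP}}$-*hard* if for every function $F\in\mathrm{FP}^{\mathrm{NP}}$ there are polynomial-time maps $f$ and $g$ such that $f(x)$ is a synchronising DFA and $g(x,w)=F(x)$ for every shortest reset word $w$ of $f(x)$. The next argument follows the general theory of polynomially bounded optimisation problems [6, 7].

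**Proposition 7.** *Computing a shortest reset word, over arbitrary alphabets, is $\mathrm{FP}^{\mathrm{NP}}$-hard if and only if $\mathrm{P}^{\mathrm{NP}}=\mathrm{P}^{\mathrm{NP}[\log]}$.*

*Proof.* ($\Rightarrow$) Take $f$ and $g$ for the characteristic function of a language in $\mathrm{P}^{\mathrm{NP}}$. Binary search finds $\ell=\operatorname{rt}(f(x))$ with logarithmically many NP queries [19]. One more query asks whether some reset word $w$ of length $\ell$ satisfies $g(x,w)=1$. This decides the language.

($\Leftarrow$) Let $F\in\mathrm{FP}^{\mathrm{NP}}$. By assumption, each symbol of $F(x)$, including an end marker, can be determined with logarithmically many queries. Listing all queries that could arise gives polynomially many CNF formulae $\varphi_1,\ldots,\varphi_m$, whose satisfiability determines $F(x)$ in polynomial time. We may assume that they have disjoint sets of variables and no empty clauses.

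Build an automaton with a sink, one state for each variable, and one state for each clause. Its letters are the literals. A literal sends its variable and the clauses containing it to the sink, and fixes all other states. A reset word must contain a literal for every variable and a literal from every clause, and letters of different formulae do not interact. Hence $\varphi_i$ is satisfiable if and only if a shortest reset word contains exactly as many literals of $\varphi_i$ as $\varphi_i$ has variables. $\square$

## 5 Conclusion

We have raised the lower bound for approximating shortest reset words from $n^{1-\varepsilon}$ to $n/\log n$, up to an arbitrarily slowly growing computable factor. The bound is optimal when, after a given short word, states can meet only in a sink. The table summarises what is known in polynomial time.

| Factor | Inputs | Status |
|---|---|---|
| $n^{1-\varepsilon}$ | binary | NP-hard [13], even for $\operatorname{rt}\le n$ versus $\operatorname{rt}>n^{2-\varepsilon}$ (Theorem 2) |
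| $n/\log^{1+\varepsilon}n$ | binary, with sink | impossible under the satisfiability hypothesis (Theorem 2) |
| $n/(g(n)\log n)$ | binary, with sink | impossible unless FPT = W[SAT] (Theorem 2) |
| $\varepsilon n/\log n$ | as in Corollary 6 | achievable with randomness (Theorem 3) |
| $\varepsilon n$ | all | achievable [14] |

For unrestricted automata, a logarithmic gap remains, and we have not determined whether a factor $o(n)$ is achievable. By Theorem 3, a stronger lower bound would need instances outside the class of Corollary 6.
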